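\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bq}{\bm{q}}
\newcommand{\gmin}{\gamma_{\min}}
\newcommand{\St}{\mathcal{Q}}
\allowdisplaybreaks

\title{On the Equilibrium Threshold of Three-Layer Data Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the three-layer data market of Fallah, Jordan, Makhdoumi, and Malekian, $K$ platforms serve a user and resell noisy versions of her data to a buyer. Their main theorem states that competition leaves the user with zero utility when her privacy weight $\alpha$ is at least $(K+1)^2/8$ and the buyer's valuation $\beta$ is either high or low. We determine the optimal threshold, which is linear in $K$. Provided no platform's data is nearly useless to the buyer, it is the root above $K/2$ of $(2\alpha-K)^3=(K-1)^2(4\alpha-K)$. This root is asymptotic to $\varphi^2K/2\approx1.309K$, where $\varphi$ is the golden ratio. For general data, we find the optimal threshold in terms of $K$ and the weakest correlation. Below the root, the economic conclusion is reversed: a mixed equilibrium always exists, and every equilibrium in which all platforms are active gives the user positive expected utility. We also describe all pure equilibria for all parameter values. Applied to intermediate values of $\beta$, this description identifies the entrants and the intervals of $\beta$ on which no pure equilibrium exists.
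\end{abstract}

\section{Introduction}

A platform that resells personal data must decide how accurate the resold data will be. Accurate data earns more from buyers, but it also gives users a reason to stay away. When several platforms hold information about the same person, each has a further motive to offer privacy. A better guarantee may lead her to abandon the others, leaving that platform as the buyer's only source. Whether users gain from competition depends on the strength of this motive.

\citet{FJMM}, henceforth FJMM, formalize this question and conclude that a user who cares enough about privacy gains nothing from competition. In this paper we determine how much is enough, and what happens in the remaining cases.

\subsection{The model and our main results}

We use the model of FJMM. Each of $K$ platforms chooses whether to enter and how much noise to add to the data it will sell. The user picks the platforms to join, those platforms post prices, and the buyer makes its purchases. The user's weight on privacy is $\alpha$ and the buyer's value for information is $\beta$. Platform $i$ has service cost $c_i$, and the feature it measures has correlation $\gamma_i$ with the buyer's target. We write $\gmin=\min_i|\gamma_i|$.

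Theorem 1 of FJMM concerns $\alpha\ge\bar\alpha$, with the explicit value $\bar\alpha=(K+1)^2/8$. It states that a pure equilibrium exists when $\beta$ is high, in which case all platforms enter, and when $\beta$ is low, in which case only low-cost platforms enter. The user's utility is zero in both cases.

\paragraph*{The optimal threshold:} Let $\alpha_K^*$ be the root above $K/2$ of
\[
(2\alpha-K)^3=(K-1)^2(4\alpha-K).
\]
It is approximately $1.309K-0.72$. We prove the conclusions of FJMM for
\[
\alpha\ \ge\ \max\Big\{\alpha_K^*,\ \frac{K-1}{2}+\frac1{\gmin^2}\Big\},
\]
with closed-form thresholds on $\beta$ (Theorem \ref{thm:main}). For every $K\ge2$ and every $\gmin$, this bound cannot be lowered (Corollary \ref{cor:opt}). Its first term is the larger one as soon as $\gmin^2$ exceeds roughly $1.24/K$.

\paragraph*{Below the threshold:} A mixed equilibrium exists for all parameter values. If $n\ge2$ platforms are active in an equilibrium and $\alpha<\alpha_n^*$, then the user's expected utility is strictly positive, whatever the costs and correlations (Theorem \ref{thm:mixed}). For any fixed $\alpha$, therefore, enough competitors do help the user. The main difficulty is to rule out asymmetric profiles, at which a platform that tries to exclude all its rivals may succeed in excluding only some.

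\paragraph*{All values of $\beta$:} We characterize the pure equilibria of every market by explicit inequalities (Propositions \ref{pro:test} and \ref{pro:pure}). Above the threshold, and under a mild lower bound on $\gmin$, we deduce the exact set of $\beta$ for which a pure equilibrium exists (Theorem \ref{thm:beta}). This set has a gap each time a high-cost platform becomes willing to enter alongside others.

\subsection{Related literature}

The closest work is FJMM, and we are not aware of a later improvement of their theorem. We refer to the numbering of their November 2025 version. Besides the model, we take from them the solution of the pricing stage, the equal-precision candidate for equilibrium, the observation that the relevant deviation is to add noise and exclude rivals, and the local argument that drives the user's utility to zero. They also found the constant $\alpha_2^*\approx1.88$ for two platforms (their Lemma 6) and a necessary condition for entry (their Proposition 9).

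Our results confirm their Theorem 1 as a statement about sufficiently large $\alpha$, but they correct three related claims. First, the value $(K+1)^2/8$ is too small for $3\le K\le7$.\footnote{The second formula in their Lemma 9 is not exact when the deviator's precision differs from that of its rivals; compare Lemma \ref{lem:info} below. We do not use that formula.} Second, the threshold cannot depend on $K$ alone (Proposition \ref{pro:weak}). Third, pure equilibria do not exist for all intermediate $\beta$, contrary to their Theorem 2 (see Section \ref{sec:beta}).

The effect of substitutable data on prices is studied by \citet{AMMO} and \citet{BBG}, and competition between data intermediaries by \citet{Ichihashi}. Pricing at marginal contributions holds for general submodular buyers \citep{BNP}. \citet{RGSS} show that pure equilibria can fail to exist when data sellers compete for several budget-constrained buyers. In our setting the pricing stage always has an equilibrium, and the failure comes from the choices of noise and entry. To obtain mixed equilibria we apply the theorem of \citet{SZ} and then show that tie-breaking is irrelevant. This method is due to earlier work on discontinuous games; see \citet{JS} and \citet{ABL}.

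Section \ref{sec:model} recalls the model, and Section \ref{sec:prelim} describes its pure equilibria. Section \ref{sec:main} establishes the threshold, Section \ref{sec:beta} treats intermediate $\beta$, and Section \ref{sec:conclusion} concludes. Proofs are in the appendix.

\section{Model}\label{sec:model}

There are $K\ge2$ platforms. The user has features $\bm\theta\sim\mathcal N(0,\mathbb I_d)$. Platform $i\in[K]$ is described by a unit vector $\bm x_i$, and the buyer wants to estimate $\bm y^\top\bm\theta$ for a unit vector $\bm y$. If the user joins platform $i$, it observes $\bm x_i^\top\bm\theta+\mathcal N(0,1)$. It offers this signal to the buyer after adding noise $\mathcal N(0,\sigma_i^2)$. All noises are independent. We maintain the substitutes assumption of FJMM throughout.

\begin{assumption}\label{as:sub}
The correlations $\gamma_i=\bm x_i^\top\bm y$ are nonzero, and the vectors $\bm x_i-\gamma_i\bm y$ are pairwise orthogonal.
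\end{assumption}

FJMM also assume that the user would join no platform if no noise were added (their Assumption 2, which implies $\gamma_i\ne0$). We do not impose this. The game has four stages, and the choices at each are observed before the next begins:
\begin{enumerate}
\item The platforms simultaneously decide on entry and on $\sigma_i\in[0,\infty)$. Let $E$ be the set of entrants.
\item The user joins a set $S\subseteq E$.
\item The platforms in $S$ simultaneously post prices.
\item The buyer purchases from a subset of $S$.
\end{enumerate}

\subsection{Utility functions}

Let $\mathcal I(T)$ be the reduction in the variance of $\bm y^\top\bm\theta$ achieved by the signals for sale at the platforms in $T$. Suppose the buyer purchases from $T$. The user then receives $|S|/2-\alpha\mathcal I(T)$, and the buyer receives $\beta\mathcal I(T)$ less its payments. We allow all $\alpha,\beta>0$. A platform in $S$ receives $1/2-c_i$ plus its payment, a platform in $E\setminus S$ receives $-c_i$, and a platform outside $E$ receives zero.

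We order the costs as $0\le c_1\le\dots\le c_K$. Platform $i$ is \emph{low-cost} if $c_i\le1/2$ and \emph{high-cost} otherwise, and $\ell$ denotes the number of low-cost platforms. We also write
\[
A=2\alpha,\qquad \kappa_i=2\alpha\Big(c_i-\frac12\Big),\qquad \kappa_{K+1}=\infty .
\]

\subsection{Revealed information properties}

Choosing a noise level is the same as choosing a \emph{precision}
\[
q_i=\frac{\gamma_i^2}{2-\gamma_i^2+\sigma_i^2}\in(0,\bar q_i],
\qquad\text{where}\quad \bar q_i=\frac{\gamma_i^2}{2-\gamma_i^2}\le1 .
\]
Precisions are convenient because they add. Let $q(S)=\sum_{i\in S}q_i$.

\begin{lemma}\label{lem:info}
For every set $S$ of platforms, $\mathcal I(S)=q(S)/(1+q(S))$.
\end{lemma}

Define $F(s)=As/(1+s)$, and let $g(k)=k/(A-k)$, for $0\le k<A$, be its inverse. We will repeatedly use that, for $s\ge0$ and $h>0$,
\begin{equation}\label{eq:D}
F(s+h)-F(s)=\frac{Ah}{(1+s)(1+s+h)}
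\quad\text{strictly decreases in $s$ and strictly increases in $h$.}
\end{equation}

\section{Preliminary Equilibrium Characterization}\label{sec:prelim}

We solve the game backward.

\paragraph*{Buyer and price equilibrium:} The buyer breaks ties in favor of purchasing. By Proposition 1 of FJMM, it buys from every platform in $S$, and platform $i$ charges $\beta(\mathcal I(S)-\mathcal I(S\setminus\{i\}))$. Define
\[
V(S)=|S|-F(q(S)),\qquad r_i(S)=F(q(S))-F(q(S)-q_i).
\]
The user's utility is then $V(S)/2$, and that of a platform $i\in S$ is $(\beta r_i(S)-\kappa_i)/A$. We call $r_i(S)$ the \emph{revenue} of $i$.

\paragraph*{User equilibrium:} A set is \emph{optimal} if it maximizes $V$ over the subsets of $E$.

\begin{lemma}\label{lem:user}
Fix $E$ and nonnegative precisions.
\begin{enumerate}
\item[(i)] The union $M$ of all optimal sets is optimal.
\item[(ii)] If $S$ is optimal and $i\in S$, then $r_i(S)\le1$. An entrant with $F(q_i)<1$ lies in every optimal set.
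\item[(iii)] Let $S$ be optimal, $i\in S$, and $q_i>0$. After any sufficiently small decrease of $q_i$, every optimal set $S'$ contains $i$ and satisfies $q(S'\setminus\{i\})\le q(S\setminus\{i\})$.
\end{enumerate}
\end{lemma}

As in FJMM, the user chooses the largest optimal set $M$.

\paragraph*{Platform equilibrium:} From now on, an \emph{equilibrium} is a Nash equilibrium of the first stage, given the continuation just described. In a mixed equilibrium the platforms randomize independently over entry and precision. The following notion isolates the incentive to exclude rivals. It does not involve $\beta$, the costs, or the bounds $\bar q_i$.

\begin{definition}[Stability]
A vector $\bq$ of positive precisions on $E$ is stable if $M=E$ and no platform can raise its revenue by lowering its precision, taking the user's response into account.
\end{definition}

To test stability, let $n=|E|$ and relabel the precisions so that $q_1\le\dots\le q_n$. Put
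\[
s_m=q_1+\dots+q_m,\qquad Q=s_n,\qquad R(t)=F(Q)-F(Q-t),
\]
with $s_0=0$. For $1\le m<n$, define $z_m$ by
\begin{equation}\label{eq:z}
F(z_m)=F(s_{m-1})+R(q_m).
\end{equation}
By \eqref{eq:D}, $s_{m-1}<z_m<s_m$. If platform $m$ lowers its precision to $z_m-s_{m-1}$ and the user keeps only platforms $1,\dots,m$, then its revenue is unchanged.

\begin{proposition}\label{pro:test}
A sorted vector $\bq$ of positive precisions is stable if and only if $F(Q)\le n$ and, for every $1\le m<n$,
\begin{equation}\label{eq:C}
F(z_m+s_k-s_m)-F(z_m)\le k-m\qquad\text{for some }k\in\{m+1,\dots,n\}.
\end{equation}
In that case $V(S)<V(E)$ for every nonempty $S\subsetneq E$.
\end{proposition}

Condition \eqref{eq:C} says that, at the break-even precision of platform $m$, the user is still willing to keep some of the rivals it wants to exclude. Adding the entry decisions gives all pure equilibria.

\begin{proposition}\label{pro:pure}
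A set of entrants $E$ with precisions $q_i\in(0,\bar q_i]$ and total $Q=q(E)$ is a pure equilibrium if and only if the following hold:
\begin{enumerate}
\item[(i)] $\bq$ is stable;
\item[(ii)] either $F(Q)=|E|$, or $q_i=\bar q_i$ for all $i\in E$;
\item[(iii)] $\beta R(q_i)\ge\kappa_i$ for all $i\in E$;
\item[(iv)] $\beta\min\{1,F(Q+\bar q_j)-F(Q)\}\le\kappa_j$ for all $j\notin E$.
\end{enumerate}
The buyer's utility in such an equilibrium is positive if and only if $|E|\ge2$.
\end{proposition}

\section{Equilibrium Characterization with $K$ Platforms}\label{sec:main}

Let $\St_n$ be the set of sorted stable vectors of length $n$ that give the user zero utility, that is, with $F(Q)=n$. Our main step is to decide when this set is nonempty. Let $\varphi=(1+\sqrt5)/2$.

\begin{proposition}\label{pro:threshold}
For $n\ge2$, the equation $(2\alpha-n)^3=(n-1)^2(4\alpha-n)$ has a unique root $\alpha_n^*>n/2$, and
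\begin{equation}\label{eq:asym}
0<\alpha_n^*-\frac{\varphi^2(n-1)+1}{2}<0.086 .
\end{equation}
The set $\St_n$ is nonempty if and only if $\alpha\ge\alpha_n^*$. In that case it contains the vector whose entries all equal $1/(2\alpha-n)$.
\end{proposition}

By \eqref{eq:asym}, $\alpha_n^*$ increases with $n$. Set $\alpha_0^*=\alpha_1^*=0$ and
\[
\bar\alpha_n=\max\Big\{\alpha_n^*,\ \frac{n-1}{2}+\frac1{\gmin^2}\Big\}.
\]

\begin{theorem}\label{thm:main}
Suppose Assumption \ref{as:sub} holds.
\begin{enumerate}
\item[(a)] If $\alpha\ge\bar\alpha_K$ and $\beta\ge\bar\beta:=\frac{2\alpha-1}{2\alpha-K}\kappa_K$, then a pure equilibrium exists, and all platforms enter in every pure equilibrium.
\item[(b)] If $\alpha\ge\bar\alpha_\ell$ and $\beta<\kappa_{\ell+1}$, then a pure equilibrium exists, and exactly the low-cost platforms enter in every pure equilibrium.
\end{enumerate}
In both cases, every pure equilibrium gives the user zero utility. The buyer purchases from all entrants, and its utility is positive if and only if there are at least two of them.
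\end{theorem}

The two terms of $\bar\alpha_n$ play different roles. The first makes exclusion unprofitable at the equal-precision profile. The second ensures that every platform can supply that precision. The next theorem describes what happens when the first condition fails. A platform is \emph{active} if it enters with positive probability.

\begin{theorem}\label{thm:mixed}
Suppose Assumption \ref{as:sub} holds.
\begin{enumerate}
\item[(a)] An equilibrium, possibly mixed, exists for all $\alpha$, $\beta$, and costs.
\item[(b)] If an equilibrium has $n\ge2$ active platforms and $\alpha<\alpha_n^*$, then the user's expected utility is strictly positive.
\item[(c)] If $\alpha<\alpha_K^*$ and $\beta$ is sufficiently large, then in every equilibrium all platforms enter with probability one and the user's expected utility is strictly positive.
\end{enumerate}
\end{theorem}

\paragraph*{The thresholds are optimal:} Part (b) of Theorem \ref{thm:mixed} yields a converse to Theorem \ref{thm:main}.

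\begin{corollary}\label{cor:opt}
Suppose that some equilibrium, pure or mixed, has $K$ active platforms and gives the user zero expected utility.
\begin{enumerate}
\item[(a)] If $\gmin^2\ge2/(\varphi(K-1)+1)$, or if all $|\gamma_i|$ are equal, then $\alpha\ge\bar\alpha_K$.
\item[(b)] For arbitrary correlations, $\alpha\ge\max\{\alpha_K^*,1/\gmin^2\}\ge\bar\alpha_K/1.382$.
\item[(c)] If the equilibrium is pure and all costs are equal, then $\beta\ge\bar\beta$.
\end{enumerate}
\end{corollary}

Thus $\bar\alpha_K$ is the smallest valid threshold that depends only on $K$ and $\gmin$. It is also the exact threshold of each individual market covered by part (a). The following table compares $\alpha_K^*$ with the earlier value.
\[
\begin{array}{c|cccccc}
K&3&4&7&8&20&100\\\hline
\alpha_K^*&3.20&4.51&8.44&9.75&25.46&130.18\\
(K+1)^2/8&2&3.13&8&10.13&55.13&1275.13
\end{array}
\]
When every $\gamma_i=1$, Assumption 2 of FJMM reads $\alpha>(K+1)/2$. For $3\le K\le7$, it is therefore compatible with $(K+1)^2/8\le\alpha<\alpha_K^*$, so the earlier value does not suffice in that range.

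\paragraph*{The correlations cannot be ignored:} One might hope that Assumption 2 of FJMM makes the second term of $\bar\alpha_K$ unnecessary. Even under that assumption, the term cannot be reduced by $1/2$.

\begin{proposition}\label{pro:weak}
For every $K\ge2$ and $\alpha\ge\alpha_K^*$, there are vectors satisfying Assumption \ref{as:sub} such that $\alpha>(K-2)/2+1/\gmin^2$, the user strictly prefers joining nobody when no noise is added, and no pure equilibrium has $K$ entrants, whatever $\beta$ and the costs.
\end{proposition}

\section{Intermediate Values of $\beta$}\label{sec:beta}

We now fill in the range between the two cases of Theorem \ref{thm:main}. We assume
\begin{equation}\label{eq:rich}
\alpha\ge\alpha_K^*\qquad\text{and}\qquad \frac1{\gmin^2}\le\max\Big\{\frac K2,\ \alpha-K+1\Big\}.
\end{equation}
The second inequality holds for all $\alpha$ when $\gmin^2\ge2/K$, and it holds in every market when $\alpha$ is large.

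\begin{theorem}\label{thm:beta}
Suppose Assumption \ref{as:sub} and \eqref{eq:rich} hold, and let $n$ be the number of platforms with $\kappa_i<\beta$. The user's utility is zero in every pure equilibrium. If $n\le1$, a pure equilibrium with $n$ entrants exists. If $n\ge2$, the following hold.
\begin{enumerate}
\item[(a)] The entrants in any pure equilibrium are $1,\dots,n$, and a pure equilibrium exists if and only if
\[
\beta\ \ge\ \beta_n^*:=\min_{\bq\in\St_n}\ \max_{i\le n}\ \frac{\kappa_i}{R(q_i)} .
\]
\item[(b)] If $c_n>1/2$, then $\kappa_n<\beta_n^*\le\frac{2\alpha-1}{2\alpha-n}\kappa_n$. The upper bound is attained when $c_1=c_n$.
\item[(c)] Suppose also that $\alpha\ge n^2$, and let $\underline q_i=g(n)-g(n-\max\{\kappa_i,0\}/\beta)$. A pure equilibrium exists if and only if, for some $t>0$, the vector $(\max\{t,\underline q_i\})_{i\le n}$ has sum $g(n)$ and satisfies \eqref{eq:C} for all $m<n$.
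\end{enumerate}
\end{theorem}

At most one vector of the form in part (c) has sum $g(n)$, so existence is decided by testing a single explicit profile.

\paragraph*{Entry thresholds are followed by gaps:} If $n\ge2$ and $0<\kappa_n<\kappa_{n+1}$, then no pure equilibrium exists for $\beta$ slightly above $\kappa_n$, however large $\alpha$ is. An outsider need not copy the incumbents' precision. It can choose a higher one, capture the full value of its service to the user, and earn revenue one. So platform $n$ will not stay out once $\beta>\kappa_n$. To break even, however, it must leave the user almost indifferent about keeping it, and then an incumbent can exclude it cheaply. Theorem 2 of FJMM does not take this entry deviation into account, although their two-platform analysis does. Inside the gaps, equilibria exist by Theorem \ref{thm:mixed}, and all of them are mixed.

\section{Conclusion}\label{sec:conclusion}

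A user with privacy weight $\alpha$ can be held to zero utility by at most about $0.764\,\alpha$ competing platforms. With more active platforms, every equilibrium leaves her some surplus. The resulting threshold on $\alpha$ is optimal for each $K$ and $\gmin$.

Our answer is less explicit in two cases. When the correlations are unequal and one is very weak, Proposition \ref{pro:pure} remains exact, but our closed-form bounds on the threshold of an individual market can differ by a factor of up to $1.382$. When costs are unequal and $\alpha<n^2$, we give $\beta_n^*$ as the value of a finite-dimensional minimization, without a single-profile test. We have also not treated complementary data or nonlinear utilities, and we have not estimated the size of the user's surplus below the threshold.

\begin{thebibliography}{99}
\bibitem[Acemoglu et~al.(2022)]{AMMO} D.~Acemoglu, A.~Makhdoumi, A.~Malekian, and A.~Ozdaglar. Too much data: Prices and inefficiencies in data markets. \emph{American Economic Journal: Microeconomics}, 14(4):218--256, 2022.
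\bibitem[Allison et~al.(2022)]{ABL} B.~A. Allison, A.~Bagh, and J.~J. Lepore. Invariant equilibria and classes of equivalent games. \emph{Games and Economic Behavior}, 132:448--462, 2022.
\bibitem[Babaioff et~al.(2014)]{BNP} M.~Babaioff, N.~Nisan, and R.~Paes Leme. Price competition in online combinatorial markets. arXiv:1401.1559, 2014.
\bibitem[Bergemann et~al.(2022)]{BBG} D.~Bergemann, A.~Bonatti, and T.~Gan. The economics of social data. \emph{RAND Journal of Economics}, 53(2):263--296, 2022.
\bibitem[Fallah et~al.(2024)]{FJMM} A.~Fallah, M.~I. Jordan, A.~Makhdoumi, and A.~Malekian. On three-layer data markets. arXiv:2402.09697, 2024. Version of November 2025.
\bibitem[Ichihashi(2021)]{Ichihashi} S.~Ichihashi. Competing data intermediaries. \emph{RAND Journal of Economics}, 52(3):515--537, 2021.
\bibitem[Jackson and Swinkels(2005)]{JS} M.~O. Jackson and J.~M. Swinkels. Existence of equilibrium in single and double private value auctions. \emph{Econometrica}, 73(1):93--139, 2005.
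\bibitem[Ray Chaudhury et~al.(2026)]{RGSS} B.~Ray Chaudhury, J.~Garg, E.~Sharma, and J.~Song. Equilibrium pricing in oligopolistic data markets. arXiv:2608.14018, 2026.
\bibitem[Simon and Zame(1990)]{SZ} L.~K. Simon and W.~R. Zame. Discontinuous games and endogenous sharing rules. \emph{Econometrica}, 58(4):861--872, 1990.
\end{thebibliography}

\appendix
\section{Missing Proofs}

\subsection*{Proof of Lemma \ref{lem:info}}
The signal sold by $i$ is $\gamma_i\bm y^\top\bm\theta+\xi_i$, where $\xi_i$ is the sum of $(\bm x_i-\gamma_i\bm y)^\top\bm\theta$ and the two noises. By Assumption \ref{as:sub}, the Gaussian variables $\xi_i$ are independent of each other and of $\bm y^\top\bm\theta$. Their variances are $2-\gamma_i^2+\sigma_i^2$. The posterior precision of $\bm y^\top\bm\theta$ is therefore $1+q(S)$, and its variance falls by $1-1/(1+q(S))$. $\blacksquare$

\subsection*{Proof of Lemma \ref{lem:user}}
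By \eqref{eq:D}, $V(S\cup T)+V(S\cap T)\ge V(S)+V(T)$, which gives (i). For $i\in S$ we have $V(S)-V(S\setminus\{i\})=1-r_i(S)\ge1-F(q_i)$, which gives (ii).

For (iii), lower $q_i$ by $\varepsilon>0$. If $\varepsilon$ is small, every set that is optimal afterward was optimal before. The value of a set $S'$ rises by $F(q(S'))-F(q(S')-\varepsilon)>0$ if $i\in S'$, and is unchanged otherwise. By \eqref{eq:D}, the previously optimal sets that gain most are those that contain $i$ and, subject to this, have the least total precision. $\blacksquare$

\subsection*{Proof of Proposition \ref{pro:test}}
We begin with an observation. If $E$ is optimal and platform $i$ lowers its precision, then $V(E)$ rises while sets without $i$ keep their values. So the user's new choice contains $i$. If it has $k$ members, the other $k-1$ carry the $k-1$ smallest precisions among the rivals of $i$.

\emph{Necessity.} Let $\bq$ be stable. Then $V(E)\ge V(\emptyset)$, so $F(Q)\le n$. Suppose \eqref{eq:C} fails for some $m$. By continuity there is $z\in(z_m,s_m)$ with
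\[
k-F(z+s_k-s_m)<m-F(z)\qquad\text{for all }k>m .
\]
Let platform $m$ lower its precision to $x=z-s_{m-1}$. The left side is then the value of the best set of size $k$ containing $m$, and the right side is the value of $[m]$. So the user joins at most $m$ platforms, and the rivals she keeps have total precision at most $s_{m-1}$. By \eqref{eq:D}, platform $m$ earns at least $F(z)-F(s_{m-1})>R(q_m)$, a contradiction.

\emph{Sufficiency.} Since $z_m<s_m$, \eqref{eq:C} and \eqref{eq:D} give $F(s_k)-F(s_m)<k-m$. That is, $V([m])<V([k])$ for some $k>m$. Downward induction yields $V([m])<V(E)$ for $1\le m<n$. As $[m]$ is a best set of size $m$, this proves the last claim of the proposition. Together with $V(E)\ge0$, it gives $M=E$.

Suppose that platform $i$ gains by lowering its precision. Let $S$ be the user's new choice, $m=|S|$, and $z$ the new total precision of $S$. Necessarily $m<n$. We claim that $z>z_m$. If $i>m$, then
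\[
F(z)>F(s_{m-1})+R(q_i)\ge F(s_{m-1})+R(q_m)=F(z_m).
\]
If $i\le m$, then
\[
F(z)>F(s_m-q_i)+R(q_i)\ge F(s_m-q_m)+R(q_m)=F(z_m),
\]
because $F(s_m-t)+R(t)=F(Q)-[F(Q-t)-F(s_m-t)]$ decreases in $t$ by \eqref{eq:D}. This proves the claim.

Take $k$ from \eqref{eq:C}. Among the $n-m$ platforms outside $S$, the $j$th smallest precision is at most $q_{m+j}$. Hence some $k-m$ of them have total precision at most $s_k-s_m$. Adding them to $S$ changes its value by at least
\[
k-m-[F(z+s_k-s_m)-F(z)],
\]
which is positive because $z>z_m$. This contradicts the optimality of $S$. $\blacksquare$

\subsection*{Proof of Proposition \ref{pro:pure}}
An entrant that is not joined receives $-c_i$. By Lemma \ref{lem:user}(ii), a small precision would give it more than $1/2-c_i$. Thus $M=E$ in any pure equilibrium. Given $M=E$, condition (i) says that lowering a precision is unprofitable, and (iii) says that leaving is unprofitable. Assume both, and consider the remaining deviations.

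\emph{Raising a precision.} If $V(E)=0$, raising $q_i$ makes the value of every set containing $i$ negative, so $i$ is dropped and loses. If $V(E)>0$, then $E$ is the unique optimal set by Proposition \ref{pro:test}. Any entrant with $q_i<\bar q_i$ then gains from a small increase. So these deviations are unprofitable exactly when (ii) holds.

\emph{Entering.} Let $j\notin E$ enter with precision $x$. For $T\subsetneq E$, \eqref{eq:D} gives
\[
V(T\cup\{j\})=V(T)+1-[F(q(T)+x)-F(q(T))]<V(E\cup\{j\}).
\]
Hence the user chooses $E\cup\{j\}$ if $F(Q+x)-F(Q)\le1$, and $E$ otherwise. In the second case $j$ receives $-c_j\le0$. In the first, the highest revenue it can obtain is $\min\{1,F(Q+\bar q_j)-F(Q)\}$. So entry is unprofitable exactly when (iv) holds.

Finally, the buyer's utility is $(\beta/A)\big(F(Q)-\sum_{i\in E}R(q_i)\big)$. This is zero if $|E|\le1$. Otherwise strict concavity gives $R(q_i)<(q_i/Q)F(Q)$ for each $i$, so it is positive. $\blacksquare$

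\subsection*{Proof of Proposition \ref{pro:threshold}}
Substituting $A=n+(n-1)\eta$ with $\eta>0$ turns the cubic into
\[
\eta^3-2\eta-1=\frac1{n-1}.
\]
The left side equals $(\eta+1)(\eta^2-\eta-1)$. It is negative on $(0,\varphi)$, and it is increasing and convex on $[\varphi,\infty)$. So there is a unique positive root, and it satisfies $0<(n-1)(\eta-\varphi)<1/(3\varphi^2-2)<0.172$. This gives \eqref{eq:asym}.

Since $F<A$, the set $\St_n$ is empty when $A\le n$. Assume $A>n$, and let $Q=g(n)$ and $U=1+Q$. Then
\begin{equation}\label{eq:cubic}
\alpha\ge\alpha_n^*\iff \frac{(n-1)^2(2A-n)}{(A-n)^3}\le1\iff (Q+2)\Big(Q-\frac Qn\Big)^2\le1 .
\end{equation}
For a sorted positive vector with sum $Q$, we use the notation
\[
t=q_1,\qquad w=U-t,\qquad \rho=\frac{R(t)}A=\frac t{Uw},\qquad D=Uw-t,\qquad z=z_1 .
\]
By \eqref{eq:z}, $z/(1+z)=\rho$. Thus $z=t/D$ and $1+z=Uw/D$.

\medskip\noindent\textbf{Sufficiency.} Let $\alpha\ge\alpha_n^*$, and let all precisions equal $t=Q/n$, so that $At=U$. The value $k-F(kt)$ of joining $k$ platforms is strictly convex in $k$ and vanishes at $0$ and $n$. Hence $M=E$.

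Suppose one platform lowers its precision to $x$. The user keeps it, and her value from also joining $k$ rivals is $k+1-F(x+kt)$. This is again strictly convex in $k$, so she keeps all the rivals or none. The deviator can gain only if she keeps none and $x>z$. By \eqref{eq:D}, she keeps all of them for every $x>z$ provided that $F(z+(n-1)t)-F(z)\le n-1$. This inequality is $U\le(1+z)(w+z)$, or equivalently $w^2D+wt-D^2\ge0$. Using $D=w^2+t(w-1)$ and $D-1=(w-1)(U+1)$, we get
\[
w^2D+wt-D^2=t\,[\,1-(w-1)(D-1)\,]=t\,[\,1-(Q+2)(Q-t)^2\,].
\]
This is nonnegative by \eqref{eq:cubic}, so the vector is stable.

\medskip\noindent\textbf{Necessity.} Let $\bq\in\St_n$ be arbitrary. We prove that
\begin{equation}\label{eq:key}
(Q+2)(Q-t)^2\le1 .
\end{equation}
Since $t\le Q/n$, this implies $\alpha\ge\alpha_n^*$ by \eqref{eq:cubic}.

Let platform 1 use precision $x\in[z,t]$. Write the user's choice as $\{1\}\cup T(x)$, and let $u(x)=1+q(T(x))\in[1,w]$. Let $W(x)$ be the maximum of $V$ divided by $A$. Comparing the user's choices at two values of $x$ and using \eqref{eq:D} shows that $u$ is nondecreasing. It takes finitely many values. The function $W$ is continuous, and $W'(x)=-(u(x)+x)^{-2}$ away from the jumps of $u$.

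\emph{Step 1: An upper bound on $At$.} By \eqref{eq:C} with $m=1$, the set $T(z)$ is nonempty. Put $u_0=u(z)$. The user weakly prefers keeping $T(z)$ to dropping it, so
\[
|T(z)|\ge\frac{A\,q(T(z))}{(1+z)(u_0+z)} .
\]
Every rival has precision at least $t$, and therefore
\begin{equation}\label{eq:step1}
At\le(1+z)(u_0+z).
\end{equation}

\emph{Step 2: An upper bound on $1/A$.} We have $W(t)=0$. Also $W(z)\ge1/A-\rho$, because the user can join platform 1 alone. Hence
\[
\frac1A\le\rho+\int_z^t\frac{dx}{(u(x)+x)^2}.
\]
For $v\in[1,w]$, let $X(v)=\rho v^2/(1-\rho v)$, which solves $1/v-1/(v+X)=\rho$. The function $X$ increases from $X(1)=z$ to $X(w)=t$. Stability requires $1/u(x)-1/(u(x)+x)\le\rho$, that is, $u(x)\ge X^{-1}(x)$. As also $u(x)\ge u_0$, we obtain
\begin{equation}\label{eq:step2}
\frac1A\le B(u_0),\qquad\text{where}\quad B(v)=\rho+\int_z^t\frac{dx}{(\max\{v,X^{-1}(x)\}+x)^2}.
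\end{equation}

\emph{Step 3: The product of the bounds is largest when $u_0=w$.} Let $H(v)=(v+z)B(v)$ and $P=v+X(v)$. Splitting the integral at $X(v)$ gives
\[
B(v)=\rho+\frac1{v+z}-\frac1P+\int_{X(v)}^t\frac{dx}{(X^{-1}(x)+x)^2},
\qquad B'(v)=\frac1{P^2}-\frac1{(v+z)^2}.
\]
The remaining integral is nonnegative, so
\[
H'(v)=B(v)+(v+z)B'(v)\ge\rho-\frac1P+\frac{v+z}{P^2}=\rho-\frac{X(v)-z}{P^2}>0,
\]
where the last step uses $X(v)=\rho vP\le\rho P^2$. Multiplying \eqref{eq:step1} by \eqref{eq:step2} now yields
\[
t\le(1+z)H(u_0)\le(1+z)H(w).
\]

\emph{Step 4: Evaluation.} Since $B(w)=\rho+1/(w+z)-1/U$ and $\rho-1/U=(t-w)/(Uw)$,
\[
(1+z)H(w)=\frac{Uw+(w+z)(t-w)}{D}=\frac{t\,(2wD-w+t)}{D^2}.
\]
Thus $2wD-w+t-D^2\ge0$. Using $D-w=(w-1)U$ and $t=U-w$, we find
\[
2wD-w+t-D^2=w^2-w+t-(w-1)^2U^2=(U-1)\,[\,1-(U+1)(w-1)^2\,].
\]
As $U+1=Q+2$ and $w-1=Q-t$, this proves \eqref{eq:key}. $\blacksquare$

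\subsection*{Proof of Theorem \ref{thm:main}}
Let $N=K$ in case (a) and $N=\ell$ in case (b). The hypothesis $\alpha\ge\bar\alpha_N$ gives $A-N\ge2/\gamma_i^2-1=1/\bar q_i$ for all $i$. So every platform can use the precision $t=1/(A-N)$.

\emph{Existence.} Let platforms $1,\dots,N$ enter with precision $t$. Then $F(Nt)=N$. The vector is stable, by Proposition \ref{pro:threshold} if $N\ge2$ and trivially otherwise. Each entrant has revenue
\begin{equation}\label{eq:rev}
F(Nt)-F((N-1)t)=\frac{A-N}{A-1}.
\end{equation}
Condition (iii) of Proposition \ref{pro:pure} holds in case (a) because $\beta\ge\bar\beta$, and in case (b) because the entrants have $\kappa_i\le0$. Condition (iv) is vacuous in case (a), and follows from $\beta<\kappa_{\ell+1}$ in case (b).

\emph{Other pure equilibria.} Consider any pure equilibrium, with $n$ entrants. In case (b), condition (iv) forces all low-cost platforms to enter. Condition (iii) excludes the others, as revenues are at most one. So $n\le N$ in both cases. If all entrants use $\bar q_i$, then $Q\ge nt\ge g(n)$, and hence $V(E)\le0$. By (i) and (ii), we therefore always have $V(E)=0$ and $Q=g(n)$.

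In case (a), suppose $n<K$. Then $Q<(K-1)t$. By \eqref{eq:D} and \eqref{eq:rev}, any outsider $j$ has
\[
\beta\min\{1,F(Q+\bar q_j)-F(Q)\}>\beta\,\frac{A-K}{A-1}\ge\kappa_K\ge\kappa_j,
\]
which contradicts (iv). The claims about the buyer follow from Proposition \ref{pro:pure}. $\blacksquare$

\subsection*{Proof of Theorem \ref{thm:mixed}}
\textbf{Part (a).} We use the following theorem of \citet{SZ}. Consider finitely many players with compact metric action spaces. Let a correspondence from action profiles to payoff vectors be bounded and upper hemicontinuous, with nonempty, compact, convex values. Then it has a Borel selection for which the resulting game has a mixed Nash equilibrium.

Temporarily allow zero precision, so that platform $i$ chooses from $[0,\bar q_i]$ together with an isolated action ``out.'' For a profile $a$ and a set $S$ of its entrants, let $\pi(a,S)$ be the platforms' payoffs when the user joins $S$. The correspondence
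\[
a\mapsto\operatorname{conv}\{\pi(a,S):S\text{ is optimal at }a\}
\]
satisfies the hypotheses, because there are finitely many sets and both $V(S)$ and $\pi(a,S)$ are continuous in the precisions. Let $\hat\pi$ be the selection given by the theorem, $\mu$ its equilibrium, and $v_i$ the equilibrium payoffs. Define the upper semicontinuous function
\[
\bar\pi_i(a)=\max\{\pi_i(a,S):S\text{ is optimal at }a\}\ \ge\ \hat\pi_i(a).
\]

For every precision $x>0$ and every $a_{-i}$,
\[
\liminf_{\varepsilon\downarrow0}\hat\pi_i(x-\varepsilon,a_{-i})\ge\bar\pi_i(x,a_{-i}).
\]
If $i$ lies in some optimal set, this follows from Lemma \ref{lem:user}(iii) and \eqref{eq:D}. Otherwise the right side is $-c_i$, the least an entrant can receive. When $a_i$ is zero or ``out,'' we have $\hat\pi_i=\bar\pi_i$. Fatou's lemma and the equilibrium property thus give
\begin{equation}\label{eq:secure}
v_i\ge\int\bar\pi_i(a_i,a_{-i})\,d\mu_{-i}\qquad\text{for every action }a_i .
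\end{equation}
Integrating over $\mu_i$ shows that $\hat\pi_i=\bar\pi_i$ almost surely, for all $i$.

Take a profile $a$ where these equalities hold, and write $\hat\pi(a)$ as a convex combination of the $\pi(a,S)$ over optimal $S$. Any $S$ with positive weight gives each platform its payoff $\bar\pi_i(a)$. An entrant strictly prefers being joined, so $S$ contains every member of $M$, and hence $S=M$. Therefore $\mu$ yields the payoffs $v_i$ in the game where the user always chooses $M$. Payoffs in that game never exceed $\bar\pi_i$, so by \eqref{eq:secure} $\mu$ is an equilibrium of it. Finally, zero precision is strictly dominated by any feasible $x>0$ with $F(x)<1$, so it has probability zero.

\medskip\noindent\textbf{Part (b).} Suppose the user's expected utility is zero. Her utility is nonnegative, so it is zero almost surely. Let $E$ be the set of the $n$ active platforms. For $i\in E$, let $q_i$ be the infimum of the support of its precision conditional on entry. We evaluate $V$ at this vector $\bq$, and show that $\bq$ belongs to $\St_n$ after sorting.

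By independence, with positive probability all of $E$ enters with precisions in any given neighborhood of $\bq$. By continuity, $V(S)\le0$ for all $S\subseteq E$. In particular, every $q_i$ is positive. If $i$ uses a precision above $q_i$, then almost surely every set containing it has negative value, so it receives $-c_i$. By Lemma \ref{lem:user}(ii), that payoff is not optimal. Hence $i$ uses $q_i$ almost surely when it enters, $q_i$ is a best response, and $i$ is joined with positive probability. So each $i\in E$ lies in a set of value zero, and Lemma \ref{lem:user}(i) gives $V(E)=0$.

Suppose that $V(S)=0$ for some nonempty $S\subsetneq E$. Let $i\in S$ lower its precision by $\varepsilon$, and let $\varepsilon\downarrow0$. By Lemma \ref{lem:user}(iii), its limiting payoff is at least its current payoff for each of the finitely many realizations of the others' entry decisions. When all of $E$ enters, its limiting revenue is at least $r_i(S)>r_i(E)$. This contradicts the optimality of $q_i$.

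It follows that a platform is joined only when all of $E$ enters. In every other realization, an entrant receives the lowest possible payoff $-c_i$. If $\bq$ were unstable, some platform could thus gain when all of $E$ enters and lose nothing otherwise. So $\bq$ is stable, and Proposition \ref{pro:threshold} gives $\alpha\ge\alpha_n^*$.

\medskip\noindent\textbf{Part (c).} Fix $0<x\le\min_i\bar q_i$ with $F(x)<1$. A platform that uses $x$ is always joined. Since all precisions are at most one, its revenue is at least $F(K+x)-F(K)>0$. Staying out is therefore strictly dominated once $\beta\,(F(K+x)-F(K))>\kappa_K$. Now apply (b). $\blacksquare$

\subsection*{Proof of Corollary \ref{cor:opt}}
Theorem \ref{thm:mixed}(b) gives $\alpha\ge\alpha_K^*$.

(a) If $\gmin^2\ge2/(\varphi(K-1)+1)$, then $\bar\alpha_K=\alpha_K^*$ by \eqref{eq:asym} and $\varphi^2=\varphi+1$. Suppose instead that all $\bar q_i$ equal $\bar q$. With positive probability all platforms enter, and then $V([K])\ge K-F(K\bar q)$. So $F(K\bar q)\ge K$, which is equivalent to $\alpha\ge(K-1)/2+1/\gmin^2$.

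(b) The user can join any entrant $i$ alone, so $\alpha\gamma_i^2=F(\bar q_i)\ge1$ for all $i$. Moreover, $(K-1)/2<\alpha_K^*/\varphi^2$ by \eqref{eq:asym}, and $1+\varphi^{-2}<1.382$.

(c) Some platform has precision at most $g(K)/K$. By \eqref{eq:rev}, its revenue is at most $(A-K)/(A-1)$. Apply Proposition \ref{pro:pure}(iii). $\blacksquare$

\subsection*{Proof of Proposition \ref{pro:weak}}
We first record some facts that are also needed for Theorem \ref{thm:beta}.

\begin{lemma}\label{lem:facts}
Let $\alpha\ge\alpha_K^*$, $1\le n\le K$, and $\Delta=g(K)-g(K-1)$.
\begin{enumerate}
\item[(i)] $g(n)-g(n-1)\le\Delta$. Moreover, $1/\Delta>K-1$ and $1/\Delta\ge A-2K+1$.
\item[(ii)] $\St_n$ is nonempty and compact. Every $\bq\in\St_n$ satisfies $s_m>g(m)$ for $1\le m<n$, and $q_n\le\Delta$. If $n\ge2$, then also $R(q_n)<1$.
\end{enumerate}
\end{lemma}
\noindent\emph{Proof:} The first claim is convexity of $g$. Put $h=A-K$, so that $h>\varphi(K-1)$ by \eqref{eq:asym}. Then $1/\Delta=h(h+1)/(h+K)\ge h+1-K$. The fraction increases in $h$, and at $h=\varphi(K-1)$ it equals
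\[
(K-1)\,\frac{\varphi^2(K-1)+\varphi}{\varphi^2(K-1)+1}>K-1 .
\]
This proves (i). The set $\St_n$ is nonempty by Proposition \ref{pro:threshold}, or because $\St_1=\{g(1)\}$. Proposition \ref{pro:test} gives $V([m])<0$, that is, $s_m>g(m)$, for $1\le m<n$. The bounds on $q_n=g(n)-s_{n-1}$ and $R(q_n)=n-F(s_{n-1})$ follow. Finally, $\St_n$ consists of the sorted vectors with $q_1\ge g(1)$ and sum $g(n)$ that satisfy the closed conditions \eqref{eq:C}, so it is compact. $\blacksquare$

\medskip
To prove the proposition, choose $\gamma_i\in(0,1]$ so that $\bar q_K=1$ and $\bar q_i=1/(A-K+1)+\varepsilon$ for $i<K$, where $\varepsilon>0$ is small. These correlations can be realized under Assumption \ref{as:sub} in dimension $K+1$. We have $2/\gmin^2-1<A-K+1$, which is the stated bound on $\alpha$.

If $S\subseteq[K-1]$ is nonempty, then $\bar q(S)>g(|S|)$. If $K\in S$, then $\bar q(S)\ge g(|S|-1)+1>g(|S|)$, because $\Delta<1$. So every nonempty set has negative value when no noise is added.

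By Proposition \ref{pro:pure}, a pure equilibrium with $K$ entrants would therefore give a vector in $\St_K$, and this vector would have $s_{K-1}\le g(K-1)+(K-1)\varepsilon$. By Lemma \ref{lem:facts}(ii), $s_{K-1}-g(K-1)$ has a positive minimum on $\St_K$, which does not depend on $\varepsilon$. This is a contradiction for small $\varepsilon$. $\blacksquare$

\subsection*{Proof of Theorem \ref{thm:beta}}
By \eqref{eq:rich} and Lemma \ref{lem:facts}(i), $\bar q_i\ge\Delta$ for all $i$. This has three consequences. Every vector in $\St_k$, for $k\le K$, is feasible in any order. Since $\bar q(E)\ge g(|E|)$, conditions (i) and (ii) of Proposition \ref{pro:pure} force $F(Q)=|E|$. Finally, the minimum in condition (iv) then equals one.

So $E$ and $\bq$ form a pure equilibrium exactly when $\bq\in\St_{|E|}$ after sorting, $\beta R(q_i)\ge\kappa_i$ for $i\in E$, and $\beta\le\kappa_j$ for $j\notin E$. If $n=0$, these conditions hold for $E=\emptyset$. If $n=1$, they hold for $E=\{1\}$ and $q_1=g(1)$. Let $n\ge2$.

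\medskip\noindent\textbf{Parts (a) and (b).} The condition on outsiders says that $E\supseteq[n]$. All revenues are then below one by Lemma \ref{lem:facts}(ii), so every entrant has $\kappa_i<\beta$, and $E=[n]$. Since $R$ is increasing and the costs are sorted, the inequalities $\beta R(q_i)\ge\kappa_i$ are preserved when $\bq$ is sorted. This proves (a), with the minimum attained by compactness.

Let $\kappa_n>0$. At a minimizer $R(q_n)<1$, so $\beta_n^*>\kappa_n$. The equal-precision vector gives the upper bound, by \eqref{eq:rev}. Every $\bq\in\St_n$ has $R(q_1)\le(A-n)/(A-1)$, so this bound is attained when $c_1=c_n$.

\medskip\noindent\textbf{Part (c).} We need the following lemma.

\begin{lemma}\label{lem:tie}
Let $n\ge2$ and $A\ge2n^2$, and let $\bq$ be sorted and positive with sum $Q=g(n)$. If $q_m=q_{m+1}$ and $F(s_{m-1})\ge m-1$, then \eqref{eq:C} holds for this $m$, with $k=m+1$ or with $k=n$.
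\end{lemma}
\noindent\emph{Proof:} Write $t=q_m$, $r=R(t)$, $U=1+Q$, $w=U-t$, $u=1+s_{m-1}$, and $v=1+z_m=u+\lambda t$, where $0<\lambda<1$. By \eqref{eq:z}, $\lambda=uv/(Uw)$. Suppose that $k=m+1$ fails, so that $At>v(v+t)$. Then
\begin{equation}\label{eq:tie}
\frac tv>\frac1A\qquad\text{and}\qquad r=\frac{\lambda At}{uv}>\frac{\lambda(v+t)}u .
\end{equation}
We have $F(z_m)\ge m-1+r$. Since $w\ge u$, we also have
\[
F(z_m+Q-s_m)=n-r(1-\lambda)\frac w{w+\lambda t}\le n-r(1-\lambda)\frac uv .
\]
So $k=n$ works provided that $r\,(1+(1-\lambda)u/v)\ge1$. By \eqref{eq:tie},
\[
r\Big(1+(1-\lambda)\frac uv\Big)>\lambda\Big(1+\frac{(1+\lambda)t}u\Big)+\lambda(1-\lambda)\Big(1+\frac tv\Big)\ge1-(1-\lambda)^2+\frac{2\lambda}A .
\]
It remains to show that $(1-\lambda)^2/\lambda\le2/A$. From $\lambda Uw=uv\ge1+\lambda t$ we get
\[
\frac1\lambda-1\le Uw-t-1=(Q+2)(Q-t).
\]
Now use $At>1$, $AQ=n+nQ$, and $Q\le1/(2n-1)$ to obtain
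\[
A(Q+2)(Q-t)<(Q+2)(n-1+nQ)=2n-2+Q(3n-1+nQ)\le2n-2+\frac{3n}{2n-1}\le2n .
\]
Therefore $(1-\lambda)^2/\lambda\le(1/\lambda-1)^2\le4n^2/A^2\le2/A$. $\blacksquare$

\medskip
For a positive vector with sum $g(n)$, the condition $\beta R(q_i)\ge\kappa_i$ is equivalent to $q_i\ge\underline q_i$. By Proposition \ref{pro:test}, a vector that passes the test in (c) is thus an equilibrium.

Conversely, let $\bq\in\St_n$ satisfy $q_i\ge\underline q_i$ for all $i$. Since $\sum_i\max\{q_1,\underline q_i\}\le Q$, there is $t\ge q_1$ for which the vector $q_i^*=\max\{t,\underline q_i\}$ has sum $Q$. Let $p\ge1$ be the number of its entries equal to $t$, and mark all quantities attached to $\bq^*$ with a star. For $j>p$ we have $q_j^*=\underline q_j\le q_j$, so $s_m^*\ge s_m$ for $m\ge p$. For $m<p$,
\[
s_m^*=\frac mp\,s_p^*\ge\frac mp\,s_p\ge s_m .
\]
Next, rewrite \eqref{eq:z} as
\[
F(z_m)=F(Q)-\big[F(s_{m-1}+Q-s_m)-F(s_{m-1})\big].
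\]
By \eqref{eq:D}, the right side increases in both $s_{m-1}$ and $s_m$. Hence $z_m^*\ge z_m$ for all $m<n$.

If $p\le m<k$, then $s_k^*-s_m^*\le s_k-s_m$. So for $m\ge p$, condition \eqref{eq:C} for $\bq$ implies \eqref{eq:C} for $\bq^*$. If $m<p$, then $q_m^*=q_{m+1}^*$ and $F(s_{m-1}^*)\ge F(s_{m-1})\ge m-1$, so Lemma \ref{lem:tie} gives \eqref{eq:C} for $\bq^*$. Thus $\bq^*$ passes the test. $\blacksquare$

\end{document}
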